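\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\done}{\hfill$\square$\medskip}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Statistics of Higher-Group Excitations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The statistics of invertible excitations on a lattice can be defined from
their hopping operators alone, as a group $T$ of closed processes whose phase
survives every local perturbation. For abelian fusion groups on the
$d$-sphere, $T$ is known to be given by the homology of Eilenberg--MacLane
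spaces. We show that the conjectured classification holds for the fusion rules
of an arbitrary \emph{higher group}, with non-abelian domain walls and any
Postnikov classes: $T \cong H_{d+2}(B;\Z)$, where $B$ is the classifying
space. The same proof computes $T$ on lattices of any topology.
\end{abstract}


\section{The Statistics Group}

Statistics can be measured by running hopping operators around a closed
process. Levin and Wen \cite{LW} did this for particles, and Fidkowski, Haah
and Hastings \cite{FHH} for loops. Kobayashi, Li, Xue, Hsin and Chen
\cite{KLXHC} and Xue \cite{X1} turned these examples into a general
definition, and \cite{KLXHC} conjectures that the outcome is classified by the
cohomology of higher groups. The numbered form of the conjecture (IV.2 there)
concerns one abelian fusion group on a sphere, and that case is now a theorem
of Xue \cite{X1,X2,X3}. Beyond it, Xue and Wen \cite{XW} give a cohomological
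description of the hopping algebras of excitations of mixed dimension, and Yang
and Chen \cite{YC} define the statistics group for higher groups. We know of no
proof that cohomology accounts for \emph{all} of this group when the fusion
rules are non-abelian or have Postnikov classes. Theorem~\ref{thm:main}
supplies one. The new difficulty is that hopping operators no longer act on
configurations by commuting translations, so we first restate the definitions
of \cite{KLXHC,X1} without that assumption.

A \emph{lattice} is a finite connected regular CW complex $Y$ in which two
closed cells meet in a closed cell or not at all. Connected finite simplicial
complexes qualify, and so do the dual cell complexes of closed connected
combinatorial manifolds. Cells are always closed, and $\sigma \le \tau$ means
$\sigma \subseteq \tau$. A \emph{presheaf} $P$ has a value $P(\tau)$ on each
cell and restriction maps to faces. For a set $Z$ of cells, such as a
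subcomplex, we put $P(Z) = \lim_{\tau \in Z} P(\tau)$.

A \emph{model} on $Y$ consists of the following data:
\begin{itemize}
\item a presheaf of sets $A$ of \emph{configurations}, with a chosen
\emph{vacuum} $a_0 \in A(Y)$;
\item a set $S$ of \emph{moves}, each having a cell as its \emph{site}; we
write $S(\tau)$ for the moves whose site lies in $\tau$;
\item an action of each move $s$ by an automorphism of $A$, which is the
identity on $A(\tau)$ unless $s \in S(\tau)$.
\end{itemize}
Let $F_S$ be the free group on $S$. The \emph{global graph} $W$ has the
$F_S$-orbit of $a_0$ as its vertex set, and an edge $(s,a)$ from $a$ to $sa$
for each move $s$ and vertex $a$. The \emph{local graph} $L(\tau)$ has vertex
set $A(\tau)$ and edges $(s,a)$ for $s \in S(\tau)$. Restricting configurations
and collapsing the edges of the discarded moves makes $L$ a presheaf of graphs
and gives maps $W \to L(\tau)$.

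A \emph{process} is an integral $1$-cycle on $W$. It is \emph{invariant} if its
image in every $L(\tau)$ is zero. The basic example is the exchange of two
particles on a junction with center $0$ and ends $1,2,3$, where $s_i$ carries a
particle from $0$ to $i$:
\begin{center}
\begin{tikzpicture}
\node (A) at (0,0.9) {$\{1,2\}$};
\node (B) at (2.2,1.8) {$\{0,2\}$};
\node (C) at (5,1.8) {$\{2,3\}$};
\node (D) at (7.2,0.9) {$\{0,3\}$};
\node (E) at (5,0) {$\{1,3\}$};
\node (F) at (2.2,0) {$\{0,1\}$};
\draw[->] (A) -- node[above left]{$s_1^{-1}$} (B);
\draw[->] (B) -- node[above]{$s_3$} (C);
\draw[->] (C) -- node[above right]{$s_2^{-1}$} (D);
\draw[->] (D) -- node[below right]{$s_1$} (E);
\draw[->] (E) -- node[below]{$s_3^{-1}$} (F);
\draw[->] (F) -- node[below left]{$s_2$} (A);
\end{tikzpicture}
\end{center}
An observer at any one of the four points sees each step undone by another.

Write $[x,y] = x^{-1}y^{-1}xy$. A \emph{locality word} is a nested commutator
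\[ [s_k^{\pm1},[\,\dots,[s_2^{\pm1},s_1^{\pm1}]\dots]] \]
such that no cell contains the sites of all of $s_1,\dots,s_k$. On each cell
one of the letters is invisible and the word collapses. Hence a locality word
traces a loop at every vertex of $W$, and this loop is an invariant process.
The \emph{statistics group} is
\[ T = \{\text{invariant processes}\} \,/\,
   \langle \text{loops of locality words} \rangle. \]

To see what $T$ measures, call a \emph{realization} any family of operators
$U(s)|a\rangle = e^{i\theta(s,a)}|sa\rangle$ on the span of the vertices of $W$
in which all locality words equal $1$. Two realizations are \emph{equivalent}
if they differ by rephasing the states and by adding to $\theta(s,a)$ terms
$\alpha_\tau(s,a|_\tau)$ with $s \in S(\tau)$. The invariant processes form the
kernel of
\[ C_1(W) \to C_0(W) \oplus \bigoplus_\tau C_1(L(\tau)), \]
and $U(1)$ is divisible. It follows that the equivalence classes of
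realizations form the group $\Hom(T,U(1))$.

We still have to say when a model obeys given fusion rules. A higher group is
specified by its classifying space, a connected CW complex $B$. Excitations of
codimension $k$ are labeled by $\pi_k(B)$, and the action of $\pi_1(B)$ and the
Postnikov classes record how the different kinds interact. Cochain formulas for
the moves depend on conventions, so we ask only for the property that such
formulas are designed to have.

Suppose we have a map of presheaves $f : L(\tau) \to \Map(\tau,B)$. Thus each
configuration $a$ has a \emph{field} $f_a$, and each move is a homotopy of
fields that is stationary on the cells not containing its site. For
$b \in A(\partial\tau)$, let $L(\tau;b)$ be the subgraph of $L(\tau)$ formed by
the configurations extending $b$ and the moves with site $\tau$. Let
$\Fill(\tau;b)$ be the space of extensions of $f_b$ over $\tau$. We say that
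the model \emph{has fusion rules $B$} if it comes with such an $f$ for which
every map
\begin{equation}\label{eq:complete}
L(\tau;b) \longrightarrow \Fill(\tau;b)
\end{equation}
is \emph{$1$-connected}, that is, bijective on $\pi_0$ and surjective on
$\pi_1$ at every base point. In words, every way of filling a cell is
represented by a configuration, and every deformation between two such fillings
is represented by a sequence of moves. Redundant configurations and moves are
allowed.

The original models have this property. Let $G$ be abelian and $q \ge 1$. Take
$A(\tau) = Z^q(\tau;G)$ and $a_0=0$. For each $(q-1)$-cell $\sigma$ and each
$g$ in a generating set of $G$, take the move $a \mapsto a + \delta(g\sigma)$
with site $\sigma$. The spaces $\tau \times L(\tau)$ glue to a CW complex with
cells $(\tau,a)$ and $(\tau,s,a)$, and a map $f$ is the same as a map out of
this complex. Give the $q$-cells of the first kind the value $a(\tau)$, and
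those of the second kind, suitably oriented, the value $g$. This is a cocycle,
so it defines an $f$ with $B = K(G,q)$. Condition~\eqref{eq:complete} says that
the chosen elements generate $G$ when $\dim\tau = q-1$, that $a(\tau)$ ranges
over $G$ when $\dim\tau = q$, and that $a$ is closed when $\dim\tau = q+1$. In
other dimensions it is automatic.

If $Y$ is dual to a closed oriented combinatorial $d$-manifold, this is the
model of \cite{KLXHC,X1} for excitations of dimension $d-q$, since simplices
share a vertex exactly when their duals lie in a common cell. (The locality
words there have positive letters. Inverting a letter only translates the loop
and changes its sign.) The same construction with $q=1$, flat connections, and
gauge transformations at vertices gives domain walls for any non-abelian group
$G$, with $B = BG$. In fact there is no restriction on $B$:

\begin{lemma}\label{lem:exist}
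For any lattice $Y$ and connected CW complex $B$, there is a model on $Y$ with
fusion rules $B$. If the homotopy groups of $B$ are finite, then $A$ and $S$
can be taken finite.
\end{lemma}

We add the cells one at a time, so assume that everything is defined on
$\partial\tau$. Let $A(\tau)$ consist of the pairs $a=(b,c)$ with
$b \in A(\partial\tau)$ and $c \in \pi_0\Fill(\tau;b)$, and pick $f_a$ in $c$.
A move $s$ with site in $\partial\tau$ gives a path from $f_b$ to $f_{sb}$.
Transport along this path in the fibration
$\Map(\tau,B) \to \Map(\partial\tau,B)$ is a bijection on the components of the
fibers. This defines $sa$, and we choose a lift of the path running from $f_a$
to $f_{sa}$. Finally, for each $a=(b,c)$ and each element of
$\pi_1(\Fill(\tau;b),f_a)$, we add a move with site $\tau$ that acts trivially
on $A(\tau)$. Its homotopy is the given loop at $a$ and is stationary at the
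other configurations. Then \eqref{eq:complete} is $1$-connected. Finiteness
holds because $\Fill(\tau;b)$ is empty or equivalent to
$\Omega^{\dim\tau}B$. \done


\section{Statistics as a Kernel}

The definition of $T$ involves infinitely many commutators, and we would like
to be rid of them. Let $F(\tau)$ be the free group on $S(\tau)$. These groups
form a presheaf in which restriction deletes letters. The locality words turn
out to be exactly the relations needed to glue the $F(\tau)$ together. The
argument is the usual one for Brunnian words; compare \cite{Wu}.

\begin{lemma}\label{lem:words}
For any subcomplex $Z \subseteq Y$, the map $F_S \to F(Z)$ is surjective. Its
kernel is the subgroup $N_Z$ generated by the nested commutators, of length at
least one, whose sites do not all lie in a single cell of $Z$.
\end{lemma}

The subgroup $N_Z$ lies in the kernel, since deleting a letter kills a nested
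commutator. It is normal, since $x^{-1}cx = c\,[x,c]^{-1}$. For
$Z = \emptyset$ we have $N_Z=F_S$ and the claim is clear. Now let $Z$ be
obtained from a subcomplex $Z'$ by adding one cell $\tau$, and let
$p : F_S \to F(\tau) \subseteq F_S$ be the retraction that deletes letters.

Take a generator $c$ of $N_{Z'}$. If all its sites lie in $\tau$, then
$p(c) = c$. Otherwise $c \in N_Z$ and $p(c) = 1$. Hence $w \equiv p(w)$ modulo
$N_Z$ for every $w \in N_{Z'}$. An element of the kernel of $F_S \to F(Z)$ lies
in $N_{Z'}$ by induction and has $p(w)=1$, so it lies in $N_Z$.

For surjectivity, take $(w_\sigma) \in F(Z)$ and by induction choose
$w \in F_S$ with the right image in $F(Z')$. The word $v = p(w)^{-1}w_\tau$
lies in $F(\tau)$ and is trivial on every proper face of $\tau$. A cell of $Z'$
meets $\tau$ in such a face or not at all, so $v$ is trivial on $Z'$. Thus $wv$
maps to $(w_\sigma)$. \done

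Let $R(\tau) \subseteq F(\tau)$ be the stabilizer of $a_0|_\tau$. It is the
fundamental group of $L(\tau)$ at the vacuum.

\begin{lemma}\label{lem:kernel}
For any model, we have an isomorphism
\[ T \cong \ker\Big( R(Y)^{\ab} \longrightarrow \prod_\tau R(\tau)^{\ab} \Big). \]
\end{lemma}

Indeed, $\pi_1(W,a_0)$ is the stabilizer of $a_0$ in $F_S$, which is the
preimage of $R(Y) \subseteq F(Y)$. By Lemma~\ref{lem:words}, its quotient by
$N_Y$ is $R(Y)$. The loop of a locality word $w$ at the vertex $ga_0$ is
homologous to the loop of $g^{-1}wg$ at $a_0$. So these loops span the image of
$N_Y$ in $H_1(W)$, and the quotient of $H_1(W)$ by them is $R(Y)^{\ab}$. A
process is invariant precisely when it vanishes in each $R(\tau)^{\ab}$. \done


\section{Invariance of Coassembly}

By Lemma~\ref{lem:kernel}, statistics is the failure of $H_1$ to commute with a
limit. We would like to replace the large free groups $R(\tau)$ by the higher
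group $\Omega B$. The kernel in that lemma does not survive this replacement,
so we pass to a derived version that does.

For a presheaf $C$ of chain complexes, $\holim_\tau C(\tau)$ is the total
complex of the finite cochain complex whose $p$-th term is
\begin{equation}\label{eq:holim}
\prod_{\sigma_0 < \dots < \sigma_p} C(\sigma_0).
\end{equation}
A presheaf of abelian groups is \emph{acyclic} if this complex has cohomology
only for $p=0$, where the cohomology is the ordinary limit. Write
$U_\rho = \{\tau : \tau \ge \rho\}$. Two facts can be read off from
\eqref{eq:holim}. Extending a presheaf on $U_\rho$ by zero does not change the
complex. And a constant presheaf on $U_\rho$ is acyclic, because $U_\rho$ has a
least element.

Let $X$ be a presheaf of pointed connected spaces, and let $\Gamma X$ be the
base point component of its homotopy limit. We define $\Phi(X)$ to be the
homotopy fiber of the \emph{coassembly map} for integral chains (see
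\cite{Mal} for this terminology):
\[ \Phi(X) = \fib\Big( C_*(\Gamma X) \longrightarrow
   \holim_\tau C_*(X(\tau)) \Big). \]
For a presheaf $P$ of discrete groups we abbreviate $\Phi(BP)$ to $\Phi(P)$. In
that case $\Gamma BP \simeq B(P(Y))$, as one sees by taking loops, so we may
compute with bar complexes.

Our tool is a normal form. Let $U$ be either the set of all cells or one of the
sets $U_\rho$. A presheaf of groups $K$ on $U$ is \emph{flabby} if each map
$K(\tau) \to K(\{\sigma \in U : \sigma < \tau\})$ is surjective. We denote the
kernel of this map by $K_\tau$. We also fix an enumeration of the cells by
increasing dimension, and take all products in that order.

\begin{lemma}\label{lem:normal}
Let $K$ be flabby on $U$. Each $k \in K_\sigma$ extends to a section
$\tilde k \in K(U)$ that is trivial on the cells not containing $\sigma$. Fix
such extensions, with $\tilde 1 = 1$. Then for every downward closed
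$Z \subseteq U$ we have
\[ \Z[K(Z)] = \bigoplus_{I \subseteq Z} J_I, \]
where $J_I$ is free abelian on the products
$\prod_{\sigma \in I}(\tilde k_\sigma - 1)$ with $1 \ne k_\sigma \in K_\sigma$.
Restriction to a downward closed $Z' \subseteq Z$ is the projection onto the
summands with $I \subseteq Z'$.
\end{lemma}

To construct $\tilde k$, note that $k$ and the trivial section on the cells not
containing $\sigma$ are compatible. By flabbiness we can extend them to the
remaining cells one at a time. Next, every element of $K(Z)$ is uniquely a
product $\prod_{\sigma \in Z} \tilde k_\sigma$. To see this, go through the
cells in order. The later factors are trivial on $\sigma$, and after dividing
by the earlier ones we are left with a section whose value on $\sigma$ lies in
$K_\sigma$. That value must be $k_\sigma$. So
$\Z[K(Z)] \cong \bigotimes_{\sigma \in Z} \Z[K_\sigma]$ as abelian groups, and
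restriction applies the augmentation to the discarded factors. Splitting each
factor into $\Z$ and its augmentation ideal finishes the proof. This last step
is the integral form of Hoeffding's decomposition \cite{Hoe}. \done

The groups coming from $B$ will not be flabby on all of $Y$, but they will be
flabby around each cell. Call a presheaf of groups $Q$ \emph{extendable} if,
for every cell $\rho$, it is flabby on $U_\rho$ and $Q(Y) \to Q(U_\rho)$ is
surjective.

\begin{lemma}\label{lem:star}
If $Q$ is extendable, then $\tau \mapsto \Z[Q(\tau)]$ is acyclic on each
$U_\rho$, and the map $\Z[Q(Y)] \to \lim_{\tau \ge \rho} \Z[Q(\tau)]$ is
surjective.
\end{lemma}

We apply Lemma~\ref{lem:normal} on $U_\rho$. The summand indexed by $I$ is the
presheaf with value $J_I$ on the cells of $U_\rho$ containing all members of
$I$, and zero elsewhere. If there are such cells, their intersection is a cell
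$\rho'$, and they form the set $U_{\rho'}$. So each summand is either zero or
acyclic with limit $J_I$. The map from $\Z[Q(U_\rho)]$ to the limit is
therefore a projection onto some of the summands, and $\Z[Q(Y)]$ surjects onto
$\Z[Q(U_\rho)]$. \done

Here is the invariance we were after.

\begin{lemma}\label{lem:key}
Let $P \to Q$ be a map of presheaves of groups, with $Q$ extendable. Assume
that for every cell $\tau$ the map
\[ P(\tau) \longrightarrow P(\partial\tau) \times_{Q(\partial\tau)} Q(\tau) \]
is surjective. Then the fiber of $\Phi(P) \to \Phi(Q)$ has no homology in
degrees $\le 1$. In a picture, this is the total fiber of the square
\[
\begin{tikzcd}
C_*(B(P(Y))) \arrow[r] \arrow[d] & \holim_\tau C_*(BP(\tau)) \arrow[d] \\
C_*(B(Q(Y))) \arrow[r] & \holim_\tau C_*(BQ(\tau))
\end{tikzcd}
\]
\end{lemma}

We first identify this fiber with a subcomplex of the bar complex. The
hypothesis lets us choose, cell by cell, a section $j : Q \to P$ of presheaves
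of \emph{sets}. It also shows that the kernel $K$ of $P \to Q$ is flabby. Let
$Z$ be a closed cell or all of $Y$, and put
\[ D^Z_n = \ker\big(\Z[P(Z)^n] \to \Z[Q(Z)^n]\big). \]
These groups form the kernel of a surjection of unnormalized bar complexes, so
our total fiber is the fiber of $D^Y \to \holim_\tau D^\tau$.

Every element of $P(Z)$ is uniquely of the form $k\,j(q)$ with $k\in K(Z)$ and
$q\in Q(Z)$. Applying Lemma~\ref{lem:normal} to the flabby presheaf $K^n$, we
obtain a decomposition compatible with restriction:
\begin{equation}\label{eq:D}
D^Z_n = \bigoplus_{\emptyset \ne I \subseteq Z} J_I \otimes \Z[Q(Z)^n].
\end{equation}
Consider the summand of the presheaf $\tau \mapsto D_n^\tau$ indexed by $I$. It
is zero if no cell contains all members of $I$. Otherwise, as $I$ is nonempty,
there is a least such cell $\rho$. The summand is then $J_I \otimes \Z[Q^n]$ on
$U_\rho$, extended by zero. Since $Q^n$ is extendable and $J_I$ is free,
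Lemma~\ref{lem:star} shows that $\tau \mapsto D_n^\tau$ is acyclic and that
$D^Y_n \to \lim_\tau D_n^\tau$ is surjective. The total fiber is therefore
quasi-isomorphic to the complex of chains that no cell can see:
\[ E_n = \{\, c \in D^Y_n : c|_\tau = 0 \text{ for every cell } \tau \,\}. \]

We have $E_n = 0$ for $n \le 0$, so it suffices to write every element of $E_1$
as a boundary. By \eqref{eq:D}, the group $E_1$ is spanned by the elements
\[ \prod_{\sigma \in I}(\tilde k_\sigma - 1)\cdot j(z) \ \in \Z[P(Y)], \]
where $I \neq \emptyset$ and $z \in \Z[Q(Y)]$ restricts to zero on every cell
containing all members of $I$. Let $\sigma$ be the first member of $I$. Write
our element as $xy$, where $x = \tilde k_\sigma - 1$ and $y$ is the rest of the
product.

On a cell not containing $\sigma$, the factor $x$ vanishes. On a cell
containing $\sigma$, the factor $y$ vanishes: either the cell misses another
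member of $I$, or $z$ restricts to zero on it. Moreover $x$ maps to zero in
$\Z[Q(Y)]$. It follows that $x \otimes y \in \Z[P(Y)^2]$ lies in $E_2$. Both
factors have augmentation $\epsilon$ equal to zero, the second because
$y|_\sigma = 0$. The bar differential sends $(g,h)$ to $h - gh + g$, so
\[ \partial(x \otimes y) = \epsilon(x)\,y - xy + \epsilon(y)\,x = -xy. \]
Hence $H_1(E) = 0$. \done


\section{The Classification}

Everything is now in place for the main result.

\begin{theorem}[Classification]\label{thm:main}
Take any model with fusion rules $B$ on a lattice $Y$, and let $M$ be the
component of $\Map(Y,B)$ containing the vacuum field $f_{a_0}$.
\begin{enumerate}
\item[(a)] Suppose that $Y$ is a $d$-sphere, that $\pi_k(B) = 0$ for $k > d$,
and that $f_{a_0}$ is null-homotopic. Then
\[ T \cong H_{d+2}(B;\Z), \]
and realizations up to equivalence are classified by $H^{d+2}(B;U(1))$.
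\item[(b)] For arbitrary $Y$ and $B$, suppose that evaluation at a point gives
a surjection $\pi_1(M) \to \pi_1(B)$. Then
\[ T \cong H_1\Big(\fib\big(C_*(M) \to \Hom(C_*(Y),C_*(B))\big)\Big), \]
where the map is adjoint to evaluation. If $Y$ is a closed oriented
$d$-manifold, we get an exact sequence
\[ H_2(M) \to H_{d+2}(Y \times B) \to T \to H_1(M) \to H_{d+1}(Y \times B). \]
\end{enumerate}
\end{theorem}

The condition on $\pi_k(B)$ in (a) says that there are no excitations of
negative dimension. The hypothesis of (b) holds whenever the vacuum field is
null-homotopic or $B$ is simply connected; we make no claim about vacua for
which it fails. Under this hypothesis $T$ depends neither on the cell structure
nor on the choice of configurations and moves.

A few cases show what is gained over the abelian theory. Domain walls for a
group $G$ on the $d$-sphere have $T \cong H_{d+2}(G;\Z)$. For the quaternion
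group $Q_8$ on the circle this is $\Z/8$. The abelian subgroups of $Q_8$ have
statistics groups of exponent dividing $4$, so a generator cannot be assembled
from their processes.

We can also drop the condition on $\pi_k(B)$ in (a) by passing to the Postnikov
truncation $B_{\le d}$. The fiber of $B \to B_{\le d}$ is $d$-connected, so
composing with this map preserves condition~\eqref{eq:complete} on cells of
dimension at most $d$. Thus $T \cong H_{d+2}(B_{\le d};\Z)$. For $B = S^n$ with
$2 \le n \le d$, the relative Hurewicz theorem turns this into
\[ T \cong \pi_{d+1}(S^n), \]
in agreement with the continuum theory of Finkelstein and Rubinstein \cite{FR}.
For $n=d$ we get $\Z$ in dimension two (anyons) and $\Z/2$ above it (fermions).
For $n=2$ and $d=3$ we get $\Z/2$, whereas the split higher group
$K(\Z,2) \times K(\Z,3)$ has the same particles and strings and gives
$\Z \oplus \Z/2$. So Postnikov classes do change the answer.

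For the proof, put $X(\tau) = \Map(\tau,B)$. We point the presheaves $L$ and
$X$ by the vacuum and compare them along $f$.

\paragraph{Step 1}
We begin by translating condition~\eqref{eq:complete} into a statement about
the square
\[
\begin{tikzcd}
L(\tau) \arrow[r] \arrow[d] & \Map(\tau,B) \arrow[d] \\
\holim_{\sigma < \tau} L(\sigma) \arrow[r] & \Map(\partial\tau,B)
\end{tikzcd}
\]
whose lower right corner is $\holim_{\sigma<\tau}X(\sigma)$. We claim that its
\emph{gap map}, from $L(\tau)$ to the homotopy pullback, is $1$-connected.

The graph $L(\tau)$ is naturally equivalent to its fundamental groupoid on the
vertex set. This is the action groupoid $\Pi(\tau)$ of $F(\tau)$ on $A(\tau)$.
The strict limit $\Pi(\partial\tau)$ is the action groupoid of
$F(\partial\tau)$ on $A(\partial\tau)$. By Lemma~\ref{lem:words} the map
$F(\tau) \to F(\partial\tau)$ is surjective, so
$\Pi(\tau) \to \Pi(\partial\tau)$ is a fibration of groupoids. As this holds
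for all cells, the strict limits of $\Pi$ over subcomplexes are homotopy
limits.

Consequently, every component of the lower left corner contains some
$b \in A(\partial\tau)$. Also, every component of the homotopy fiber $H_b$ of
the left vertical map contains a configuration extending $b$. In the composite
\[ L(\tau;b) \longrightarrow H_b \longrightarrow \Fill(\tau;b), \]
the first map is thus surjective on $\pi_0$, and the composite is $1$-connected
by assumption. So the second map is $1$-connected, which proves the claim.

A map is $1$-connected exactly when its homotopy fibers are nonempty and
connected, and such maps are closed under composition and homotopy base change.
Adding cells one at a time, we find that $\holim_{\sigma\in Z} L(\sigma) \to
\Map(Z,B)$ is $1$-connected for every subcomplex $Z$. Taking $Z = \tau$ shows
that $L(\tau)$ is connected. Hence $L \simeq BR$.

\paragraph{Step 2}
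Next we show that $f$ induces an isomorphism $H_1\Phi(L) \cong H_1\Phi(X)$.
Lemma~\ref{lem:key} is about discrete groups, so we resolve both sides.

Kan's loop group functor identifies the homotopy theory of pointed connected
spaces with that of simplicial groups \cite[Chapter V]{GJ}. Using the Reedy
model structure \cite[Chapter 5]{Hov}, we represent $f$ by a map $P \to Q$ of
presheaves of simplicial groups such that all the maps
\[ Q(\tau) \to Q(\partial\tau)
   \qquad\text{and}\qquad
   P(\tau) \to P(\partial\tau) \times_{Q(\partial\tau)} Q(\tau) \]
are Kan fibrations. Limits of $P$ and $Q$ over subcomplexes are then homotopy
limits, and restrictions between subcomplexes are fibrations. In particular
$Q(Z) \simeq \Omega\Map(Z,B)$.

Recall that a Kan fibration that is surjective on $\pi_0$ is surjective in
every simplicial degree. The second map above is a model for the loops on the
gap map, so it is surjective on $\pi_0$ by Step 1. Therefore $P_m \to Q_m$
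satisfies the surjectivity hypothesis of Lemma~\ref{lem:key} for every $m$.

We must also check that $Q_m$ is extendable. Let $V$ be either $U_\rho$ or a
set $\{\sigma : \rho \le \sigma < \tau\}$ with $\rho<\tau$, and let $|V|$ be
the union of its cells. Since $V$ is closed under intersections, a compatible
family on $V$ extends uniquely to all faces, so $Q(V) = Q(|V|)$. All
intersections of members of $V$ are cells containing $\rho$, so $|V|$ is
contractible by the nerve theorem. In the second case, the fibration
$Q(\tau) \to Q(V)$ is thus a weak equivalence. In the first case, the fibration
$Q(Y) \to Q(U_\rho)$ induces $\pi_1(M) \to \pi_1(B)$ on components, and this is
surjective by hypothesis. Both maps are therefore surjective in every degree,
as required.

Lemma~\ref{lem:key} now applies for each $m$. The chains on the classifying
space of a simplicial group are the total complex of its degreewise bar
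complexes. Forming this total complex commutes with the finite construction
\eqref{eq:holim}. So the fiber of $\Phi(L) \to \Phi(X)$ is the total complex of
\[ m \longmapsto \fib\big(\Phi(P_m) \to \Phi(Q_m)\big). \]
These complexes are uniformly bounded below and have no homology in degrees
$\le 1$. Filtering by $m \ge 0$, the total complex has none either. The long
exact sequence gives $H_1\Phi(L) \cong H_1\Phi(X)$.

\paragraph{Step 3}
Finally we compute the two sides. Each $L(\tau)$ is a graph, so by
\eqref{eq:holim} the complex $\holim_\tau C_*(L(\tau))$ has $H_2 = 0$ and
$H_1 = \lim_\tau R(\tau)^{\ab}$. We also have $\Gamma L \simeq B(R(Y))$. Hence
\[ H_1\Phi(L) = \ker\big(R(Y)^{\ab} \to \lim_\tau R(\tau)^{\ab}\big), \]
which is $T$ by Lemma~\ref{lem:kernel}.

On the other side, $\Gamma X \simeq M$. As cells are contractible, evaluation
gives natural quasi-isomorphisms $C_*(X(\tau)) \to \Hom(C_*(\tau),C_*(B))$. As
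$Y$ is the homotopy colimit of its cells, the homotopy limit of the targets is
$\Hom(C_*(Y),C_*(B))$. This proves the formula in (b). If $Y$ is a closed
oriented $d$-manifold, Poincar\'e duality and the Eilenberg--Zilber theorem
identify the $i$-th homology of this complex with $H_{d+i}(Y \times B)$. The
exact sequence in (b) is then part of the long exact sequence of the fiber.

In the situation of (a), the evaluation $M \to B$ has a section given by the
constant maps, so (b) applies. Its fiber is a union of components of
$\Omega^d B$, and these are weakly contractible. Thus the section $B \to M$ is
a weak equivalence, and the map in (b) becomes the inclusion of the first
summand in
\[ C_*(B) \longrightarrow \Hom(C_*(S^d),C_*(B)) \simeq
   C_*(B) \oplus C_{*+d}(B). \]
The first homology of the fiber is the second homology of the cofiber, which is
$H_{d+2}(B;\Z)$. Realizations are classified by the characters of this group,
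and these form $H^{d+2}(B;U(1))$. \done


\end{document}
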